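# A properness criterion for moduli stacks of $G$-shtukas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the moduli stack of shtukas is proper, for every connected reductive group over a global function field, every parahoric model and every bound. The criterion compares the bounds with the local invariants of the Tits algebras of the group. When it fails, we construct degenerating shtukas by gluing $\sigma$-bundles along punctured discs.

## 1. Introduction

A Shimura variety is compact exactly when its group is anisotropic modulo the centre. Its integral models are then expected to be proper; this is Morita's conjecture, proved for Hodge type in [MP]. For shtukas anisotropy is not enough. The best previous results are the following.

* After work of L. Lafforgue and B. C. Ngô, Lau [La, Thm. A] found the exact criterion for $G=D^\times$, with $D$ a central division algebra and legs away from the ramified places.
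* Choi, Kim and Park [CKP] proved that Lau's criterion also holds with ramified legs. They announce a sufficient condition for anisotropic unitary groups in odd characteristic.
* Ngo Dac and Varshavsky [NV] constructed compactifications for $\mathrm{GL}_r$ and $D^\times$.

To my knowledge, no exact criterion was known for anisotropic groups beyond the case of division algebras. We give one for all groups, in all characteristics.

### Setting

Let $X/\mathbb F_q$ be a smooth projective geometrically connected curve with function field $F$, and let $\Gamma=\mathrm{Gal}(F^s/F)$. Let $G/F$ be connected reductive, with a parahoric model $\mathcal G/X$. Fix a finite Galois extension $F'\subset F^s$ splitting $G$, with curve $X'$. Fix dominant coweights $(\mu_i)_{i\in I}$ satisfying the usual admissibility condition
$$\sum_i\mu_i=0\quad\text{in }\pi_1(G)_\Gamma .$$

In the Beilinson–Drinfeld Grassmannian of $\mathcal G$ over $X'^I$, let $\mathrm{Gr}^{\le\mu}$ be the reduced closure of the product of the generic Schubert varieties. Put $\sigma=\mathrm{id}_X\times\mathrm{Frob}_q$. The stack $\mathrm{Sht}$ classifies points $x_i'\in X'(S)$, a $\mathcal G$-torsor $\mathcal E$ on $X\times S$, and a modification $\varphi:\sigma^*\mathcal E\dashrightarrow\mathcal E$ at the images $x_i\in X(S)$, bounded by $\mathrm{Gr}^{\le\mu}$. For generic legs this means that $\varphi$ lies, at $x_i$, in the closure of the double coset of $\mu_i(z)$. It is a separated Deligne–Mumford stack, locally of finite type over $X'^I$ [AH, §3].

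It is the disjoint union of substacks $\mathrm{Sht}^d$, where $d$ records the degrees of $\mathcal E$ under the $F$-rational characters of $G$. Let $\Xi$ be the group of values of the $F$-rational central cocharacters on a fixed idele of positive degree. It permutes the $d$ freely with finitely many orbits. So $\mathrm{Sht}/\Xi$ is proper if and only if every $\mathrm{Sht}^d$ is.

For an absolute simple root $\alpha$, let $F_\alpha$ be the fixed field of its stabilizer in $\Gamma$, and $\omega_\alpha$ its fundamental weight, taken trivial on the connected centre. The *Tits algebra* $A_\alpha$ is the central simple $F_\alpha$-algebra with a homomorphism $G_{\mathrm{sc},F_\alpha}\to\mathrm{GL}_1(A_\alpha)$ which, over $F^s$, is the irreducible representation of highest weight $\omega_\alpha$ [KMRT, §27].

Write $[\cdot]:\mathbb Q/\mathbb Z\to[0,1)$ for the standard section and $w_0$ for the longest Weyl element. Put
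$$\Omega_\alpha=\sum_{\beta\in\Gamma\alpha}\omega_\beta,\qquad 
h_\alpha=\sum_i\langle\Omega_\alpha,-w_0\mu_i\rangle\ge0,\qquad 
\delta_\alpha=\sum_{y\text{ place of }F_\alpha}[\mathrm{inv}_yA_\alpha].$$

**Theorem.** *The following are equivalent.*

(a) *$\mathrm{Sht}/\Xi\to X'^I$ is proper.*

(b) *Its fibre over some geometric generic point is proper.*

(c) *$\delta_\alpha>h_\alpha$ for every simple root $\alpha$.*

*If $\delta_\alpha\le h_\alpha$ and $h_\alpha>0$ for some $\alpha$, then every geometric generic fibre violates the existence part of the valuative criterion.*

The implication (b)$\Rightarrow$(a) is the analogue of Morita's conjecture for all $G$. The theorem also shows that properness is independent of the parahoric model.

For $G=D^\times$ of degree $n$, the $m$-th Tits algebra is Brauer equivalent to $D^{\otimes m}$. Condition (c) becomes $\sum_y[m\,\mathrm{inv}_yD]>\sum_i\sum_{j\le n-m}\mu_{i,j}$ for $0<m<n$, which is the criterion of [La, CKP]. Here is a new case.

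**Corollary.** *Let $G=U(B,*)$, where $B$ is central simple of degree $n$ over a separable quadratic extension of $F$ and $*$ is an involution of the second kind. For $m<n/2$, let $N_m$ be the number of places of $F$ above which $B^{\otimes m}$ is not split. For $m=n/2$, let $N_m$ be the number of ramified places of the discriminant algebra. Then $\mathrm{Sht}/\Xi$ is proper if and only if*
$$N_m>\sum_i\sum_{j=1}^m(\mu_{i,j}-\mu_{i,n+1-j})\qquad(1\le m\le n/2).$$

*Proof.* These algebras represent the Tits algebras [KMRT, §27]. Since $B$ has trivial corestriction, its invariants vanish above non-split places and are opposite above split ones. So for $m<n/2$ the two sides are $\delta_\alpha$ and $h_\alpha$. The discriminant algebra has exponent dividing $2$, so for $m=n/2$ they are $2\delta_\alpha$ and $2h_\alpha$. ∎

### Method

The guiding idea comes from Mornev's good reduction criterion for Drinfeld modules [Mo, §§1.4–1.5]. He compares the pure isocrystal at $\infty$ with the filtration coming from stable reduction, viewing both as $\sigma$-bundles on the punctured disc. Bad reduction then appears as a subbundle of the wrong slope.

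Here the invariants $\mathrm{inv}_yA_\alpha$ are slopes of pure isocrystals. They give the least possible discrepancy of slopes at $y$, while $h_\alpha$ bounds the total discrepancy. With a fixed point theorem on the building, this proves (c)$\Rightarrow$(a) in §§2–5.

For (b)$\Rightarrow$(c), in §§6–7, we run Mornev's comparison backwards. We build a filtered shtuka with wrong slopes on an affine curve, make its $\sigma$-bundles on the missing discs trivial, and fill in the discs. The implication (a)$\Rightarrow$(b) is clear.

**Conventions.** The letter $k$ denotes an algebraically closed extension of $\mathbb F_q$. For a field $K$, let $F_K$ be the function field of $X_K$. Torsors under connected reductive groups over $F_k$ are trivial (Steinberg, Borel–Springer). So a shtuka over $K$ has a generic trivialization after a finite extension. In such a trivialization $\varphi=b\sigma$ with $b\in G(F_K)$.

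## 2. Slopes along Frobenius orbits

Let $E/F$ be finite separable, with curve $Y$. Then $E_k=E\otimes_FF_k$ is the product of the function fields of the components of $Y_k$, and $\sigma$ permutes them cyclically. It also permutes $Y(k)$, and the finite orbits are the places of $E$.

For an orbit $o$ and a divisor $D$, let $\deg_oD$ be the degree of the part of $D$ supported on $o$. For $c\in E_k^\times$ put $s_o(c)=\deg_o\mathrm{div}(c)$. Then
$$\sum_os_o(c)=0,\qquad s_o(\sigma(c)/c)=0.$$

Put $R=k[[\pi]]$ and $K=k((\pi))$. The completion of $F_K$ along the special fibre of $X_R$ is $L=F_k((\pi))$, with $\sigma(\pi)=\pi^q$. Put $E_L=E\otimes_FL$.

Let $\ell$ be a free $E_L$-module of rank one with an isomorphism $\phi:\sigma^*\ell\to\ell$. Write $\phi v=cv$ for a generator $v$. Define $s_o(\ell)$ by applying $s_o$ to the componentwise leading coefficient of $c$. This is independent of $v$, and is unchanged when we adjoin a root of $\pi$.

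**Lemma 1.** *Let $\mathcal V$ be a vector bundle, $D$ a divisor, and $\phi:\sigma^*\mathcal V\to\mathcal V(D)$ a generically bijective homomorphism.*

1. *Suppose these are given on $Y_k$. Let $v$ be a rational section, nonzero on each component, with $\phi v=cv$. Then $s_o(c)+\deg_oD\ge0$. If $\phi:\sigma^*\mathcal V\dashrightarrow\mathcal V$ is an isomorphism at all points of $o$, then $s_o(c)=0$.*
2. *Suppose they are given on $Y_K$, and let $\bar D$ be the specialization of $D$. If $\ell\subset\mathcal V\otimes E_L$ is $\phi$-stable and free of rank one, then $s_o(\ell)+\deg_o\bar D\ge0$.*

*Proof.* (1) At each point $w$ we have
$$\mathrm{ord}_w(c)+\mathrm{ord}_w(v)+\mathrm{ord}_w(D)\ge\mathrm{ord}_w(\sigma^*v).$$
Sum over $w\in o$. For the last assertion, sum the equalities $\mathrm{ord}_w(cv)=\mathrm{ord}_w(\sigma^*v)$.

(2) Multiplying a generator $v$ by $\pi^e$, with one exponent for each component, changes the valuations of $c$ by $(q\sigma-1)e$. This operator is invertible over $\mathbb Q$. After adjoining a root of $\pi$ we may therefore assume $c\in E_k[[\pi]]^\times$.

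Let $\Lambda_0$ be any $E_k[[\pi]]$-lattice in $\mathcal V\otimes E_L$. For large $N$, the lattice $\Lambda=\pi^N\Lambda_0+E_k[[\pi]]v$ is $\phi$-stable, and $v$ is nonzero modulo $\pi\Lambda$ on each component.

As in Drinfeld's construction, $\mathcal V$ and $\Lambda$ define a reflexive, hence locally free, sheaf on the regular surface $Y_R$. The map $\phi$ extends to it, with poles bounded by the closure of $D$, because it does so in codimension one. Apply (1) to the special fibre. ∎

**Lemma 2.** *Let $A/E$ be central simple of degree $n$. Let $W$ be a right $A\otimes_FL$-module, free of rank $n$ over $E_L$, with an $A$-linear isomorphism $\sigma^*W\to W$. For every place $y$ of $E$,*
$$\tfrac1n\,s_y(\det W)\equiv\mathrm{inv}_yA\pmod{\mathbb Z}.$$

*Proof.* By Tsen's theorem, $A\otimes_FF_k$ has a right module $W_0$ that is free of rank $n$ over $E_k$, unique up to isomorphism. Choose $\phi_0:\sigma^*W_0\cong W_0$. Morita equivalence gives $W\cong W_0\otimes\ell$, compatibly with Frobenius, with $\ell$ of rank one. Thus $s_y(\det W)\equiv s_y(\det W_0)$ modulo $n$.

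Complete $W_0$ at a point above $y$, and equip it with $\phi_0^{\deg y}$. This is an isocrystal of rank $n$ for the local field $E_y$. Its slope decomposition is $A$-stable, so it is pure, of slope $s=s_y(\det W_0)/n$.

By Dieudonné–Manin (see [Mo, §4.3]), its endomorphism algebra is central simple of dimension $n^2$ and invariant $-s$. That algebra contains $A_y^{\mathrm{op}}$, so equals it. ∎

## 3. The basic inequality

Fix $\alpha$. Write $E=F_\alpha$, $A=A_\alpha$, $n=\deg A$, and let $Y$ be the curve of $E$. We have a projective representation $\rho:G_E\to\mathrm{PGL}_1(A)$.

There is an $\mathcal O_Y$-order $\mathcal A\subset A$ such that $\rho$ extends to $\mathcal G_Y\to\mathcal A^\times/\mathbb G_m$. This is clear over a dense open subset. At a remaining place, let $\breve{\mathcal O}$ be the completed strict henselization. The group $\rho(\mathcal G(\breve{\mathcal O}))$ is bounded and Frobenius-stable, so it fixes a Frobenius-invariant point of the building. Its reduced norms have valuation $0$ modulo $n$, since $\mathcal G$ has connected fibres. It therefore lies in a Frobenius-stable parahoric subgroup, which comes from a hereditary order. The homomorphism extends because $\mathcal G$ is smooth [BT, 1.7].

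**Lemma 3.** *Let $(\mathcal E,b\sigma)$ be a generically trivialized point of $\mathrm{Sht}$ over any field $K$. Lift $\rho(b)$ to $\tilde b\in(A\otimes_FF_K)^\times$. There are a locally free right $\mathcal A$-module $\mathcal V$ on $Y_K$ lifting $\rho(\mathcal E)$, with generic fibre $A\otimes_FF_K$, and a divisor $D$, such that*
$$\phi=\tilde b\sigma:\sigma^*\mathcal V\to\mathcal V(D),\qquad\deg D\le h_\alpha.$$

*Proof.* We first attach an effective divisor $\Theta$ on $Y_S$ to any modification of $\mathcal G$-torsors, where $S$ is the spectrum of a field or of a discrete valuation ring.

The strictly henselian local rings of $Y_S$ are factorial. Over such a ring, trivialize the torsors and represent the modification by a rational section $g$ of $G$. Lift $\rho(g)$ to a section $\tilde g$ of $\mathcal A$ whose coordinates have no common factor. Put $\Theta=\mathrm{div}\,\mathrm{Nrd}(\tilde g)$. This is independent of the choices, is supported above the legs, and commutes with field extensions.

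At a geometric generic point of $\mathrm{Gr}^{\le\mu}$, the points of $Y$ above $x_i$ correspond to the roots $\beta\in\Gamma\alpha$. At such a point the elementary divisors of $\tilde g$ have exponents $\langle\chi-w_0\omega_\beta,\mu_i\rangle$. Here $\chi$ runs through the $n$ weights of the representation, whose sum is zero. Hence $\deg\Theta=nh_\alpha$.

Over a discrete valuation ring, $\Theta$ is finite flat, and its special fibre contains the divisor attached to the special modification. So $\deg\Theta\le nh_\alpha$ at every point of $\mathrm{Gr}^{\le\mu}$.

The obstruction to the existence of $\mathcal V$ is a generically trivial Brauer class on a regular curve, so it vanishes. Let $D$ be the least divisor with $\phi(\sigma^*\mathcal V)\subset\mathcal V(D)$. The determinant of this map has divisor $n\Theta$. Since $\deg\sigma^*\mathcal V=\deg\mathcal V$, we get $n^2\deg D=n\deg\Theta\le n^2h_\alpha$. ∎

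The next count is modelled on those of [La] and [CKP] for division algebras.

**Proposition 4.** *Let $K=k((\pi))$ in Lemma 3. If $A\otimes_FL$ has a $\phi$-stable right ideal $W$ that is free of rank $n$ over $E_L$, then $\delta_\alpha\le h_\alpha$.*

*Proof.* Put $e_o=\frac1ns_o(\det W)+\deg_o\bar D$. Lemma 1(2), applied to $\bigwedge^n\mathcal V$, gives $e_o\ge0$ for every orbit. By Lemma 2, $e_y\ge[\mathrm{inv}_yA]$ for every finite orbit $y$. Finally, $\sum_oe_o=\deg D\le h_\alpha$. ∎

## 4. The valuative criterion

**Proposition 5.** *For $b\in G(L)$, at least one of the following holds.*

1. *Some parabolic subgroup $P\subsetneq G_L$ satisfies $b\sigma(P)b^{-1}=P$.*
2. *After adjoining a root of $\pi$, there is $g\in G(L)$ with $g^{-1}b\sigma(g)\in G(\mathcal O_L)$.*

*Proof.* The group $G_L$ is quasi-split and unramified. Let $\mathcal B$ be its reduced building, metrized by an inner product invariant under the Weyl group and $\Gamma$. It is a complete finite-dimensional CAT(0) space. Since $L$ is complete, its boundary is the spherical building of $G_L$.

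Let $p_0$ be the hyperspecial point attached to $G(\mathcal O_L)$. Frobenius acts by
$$\sigma\big(g(p_0+\lambda)\big)=\sigma(g)\big(p_0+q\,\sigma(\lambda)\big),$$
for real cocharacters $\lambda$ of a maximal split torus of $G_{F_k}$. Thus $\varphi=b\sigma$ multiplies all distances by $q$, and the sets $\mathcal B_j=\varphi^j(\mathcal B)$ are closed, convex and decreasing.

We use two theorems, combined as in [CL] for parabolic isometries.

* In a complete finite-dimensional CAT(0) space, if a decreasing family of nonempty closed convex sets has empty intersection, then the intersection of their boundaries is nonempty, of intrinsic radius at most $\pi/2$ [CL, Thm. 1.1].
* A complete finite-dimensional CAT(1) space of radius at most $\pi/2$ has a point fixed by all its isometries [BL, Prop. 1.4].

Suppose $\bigcap\mathcal B_j=\varnothing$. Then $\varphi$ induces a bijective isometry of the closed convex set $\bigcap\partial\mathcal B_j$, so it fixes a point there. The parabolic subgroup attached to that point satisfies (1).

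Otherwise $\varphi$ is bijective on $\bigcap\mathcal B_j$, and its inverse is a contraction. So $\varphi$ has a fixed point in $\mathcal B$. On the central factor of the enlarged building, $\varphi$ is affine, with linear part $q$ times an orthogonal map. Hence it has a fixed point $p$ in the enlarged building.

Choose an apartment containing $p$, and $g'\in G(L)$ that fixes $p$ and carries the image of this apartment under $\varphi$ back to it. Then $g'\varphi$ is a rational affine map of the apartment with unique fixed point $p$. So $p$ is rational. After adjoining a root of $\pi$ we have $p=gp_0$ for some $g\in G(L)$. The stabilizer of $p_0$ in the enlarged building is $G(\mathcal O_L)$, which gives (2). ∎

**Proposition 6.** *Assume (c). Every $K$-point of $\mathrm{Sht}$ extends to an $R$-point after a finite extension of $K=k((\pi))$.*

*Proof.* Trivialize $\mathcal E$ generically and apply Proposition 5.

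In case (1), the type of $P$ is a $\sigma$-fixed $L$-point of the finite étale $F$-scheme of types. Since $L^\sigma=F$, it is $F$-rational. Choose a simple root $\alpha$ outside the Levi subgroup. Over $F_\alpha\otimes_FL$ there is a unique maximal parabolic of type $\alpha$ containing $P$, and it is $\varphi$-stable.

Such a parabolic determines a right ideal of rank $n$ in the Tits algebra. If the algebra is $\mathrm{End}(V)$, this ideal is $\mathrm{Hom}(V,l)$, where $l$ is the highest weight line. The ideal is $\phi$-stable, so Proposition 4 contradicts (c).

Thus (2) holds. The Iwasawa decomposition and the density of $F_K$ in $L$ give $G(L)=G(F_K)G(\mathcal O_L)$. So we can change the generic trivialization to make $b$ integral at the generic point of $X_k$.

Enlarge $K$ so that the trivialization is defined outside finitely many points of $X(K)=X(R)$. It makes $\mathcal E$ a $K$-point of a Beilinson–Drinfeld Grassmannian of $\mathcal G$. These Grassmannians are ind-projective [Ri; AH, §3]. So $\mathcal E$ and its generic trivialization extend to $X_R$.

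Off the legs, $\varphi$ is now an isomorphism in codimension one. The scheme of isomorphisms is affine over $X_R$, so $\varphi$ is an isomorphism everywhere off the legs. The bound is a closed condition, so it persists. ∎

## 5. Quasi-compactness

**Proposition 7.** *Assume (c). Then each $\mathrm{Sht}^d$ is quasi-compact.*

*Proof.* There is a representation of $\mathcal G$ on a vector bundle $\mathcal V_0$ for which $\mathrm{Bun}_{\mathcal G}\to\mathrm{Bun}_{\mathrm{GL}(\mathcal V_0)}$ is of finite type [AH, §2]. The map $\mathrm{Sht}\to\mathrm{Bun}_{\mathcal G}$ is also of finite type. So it suffices to bound the Harder–Narasimhan slopes of $\mathcal E(\mathcal V_0)$ for $\mathcal E\in\mathrm{Sht}^d(k)$. All bounds below are independent of $\mathcal E$ and $k$.

Write $G_{F'}=G_0\times F'$ with $G_0/\mathbb F_q$ split, and fix a component $Z$ of $X'_k$. An adelic point $g$ representing $\mathcal E$ defines a $G_0$-torsor $\mathcal E'$ on $Z$. Two integral models of a fixed representation differ by a bounded divisor, and so do their translates by $g$. Thus the bundles associated with $\mathcal E|_Z$ and with $\mathcal E'$ agree up to bounded modifications.

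By Harder's reduction theory [Ha], $\mathcal E'$ has a Borel reduction whose degree $\eta$ satisfies $\langle\beta,\eta\rangle\ge-c_0$ for all simple roots $\beta$, with $c_0$ depending only on the genus. It suffices to bound the coweight $\eta$.

*Central directions.* For $\chi\in X^*(G)$, the degree of $\chi(\mathcal E)$ on $Z$ is $\langle\chi,\eta\rangle$. Since $\varphi$ is bounded, the degrees on $Z$ and $\sigma Z$ differ by a bounded amount. The sum of the degrees over all components is a $\Gamma$-invariant linear function of $\chi$, so it is determined by $d$. Hence $\langle\chi,\eta\rangle$ is bounded.

*Simple roots.* We bound $\langle\alpha,\eta\rangle$ from above, using the notation of Lemma 3. Lift the projective bundle $\rho(\mathcal E')$ to a vector bundle $\mathcal N$ of rank $n$. Minimal right ideals $W$ of $A\otimes_Ek(Z)$ correspond to line subbundles $l\subset\mathcal N$. Let $\deg W$ be the degree of the saturation of $W$ in $\mathcal V|_Z$. Then
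$$\deg W-\deg W'=n(\deg l-\deg l')+O(1).$$

The Borel reduction filters $\mathcal N$ by line bundles of degrees $\langle\chi,\eta\rangle+\text{const}$, where $\chi$ runs through the weights. The first step is the highest weight line $l_0$, corresponding to an ideal $W_0$. Every other weight is $\omega_\alpha-\alpha$ minus a possibly empty sum of simple roots. A line $l\ne l_0$ maps nontrivially to one of the other graded pieces. Therefore
$$\deg W\le\deg W_0-n\langle\alpha,\eta\rangle+O(1)\qquad(W\ne W_0).\tag{1}$$

Suppose $\langle\alpha,\eta\rangle$ is large. By (1), $W_0$ is Galois invariant, so it descends to the component of $Y_k$ below $Z$. Let $r$ be the number of components of $Y_k$. Applying Lemma 3 once on each component gives
$$\deg\phi^r(W_0)\ge\deg W_0-nh_\alpha[F':E].$$
By (1), $\phi^r(W_0)=W_0$. So $\bigoplus_{j<r}\phi^j(W_0)$ is a $\phi$-stable ideal of rank $n$ over $E_k$. After base change to $k((\pi))$, Proposition 4 contradicts (c). ∎

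Under (c), each $\mathrm{Sht}^d$ is now separated and of finite type. For such stacks it suffices to test properness on complete discrete valuation rings with algebraically closed residue field. Proposition 6 therefore proves **(c)$\Rightarrow$(a)**.

## 6. $\sigma$-bundles on punctured discs

Let $C\supset k$ be a complete algebraically closed field, with a nontrivial absolute value that is trivial on $k$. We may enlarge $C$ freely. For a place $x$ of $F$ with uniformizer $z$, and $w\in X(k)$ above $x$, let $\mathbb D_w=\{|z|<1\}\subset X_C^{\mathrm{an}}$ be the residue disc. Put
$$\hat F_x=\prod_{w\mid x}k((z))\ \subset\ \mathcal R_x=\prod_{w\mid x}\mathcal O(\mathbb D_w\setminus\{w\}).$$
This inclusion is continuous for the $z$-adic and Fréchet topologies, and the $C$-span of its image is dense.

The quotient of the union of these punctured discs by $\sigma$ is the Fargues–Fontaine curve of $F_x$ and $C$. For $H/F_x$ reductive, each $g\in H(\mathcal R_x)$ defines an $H$-bundle $\mathcal F_g$ on it. Two such bundles are isomorphic exactly when the elements are $\sigma$-conjugate. We use the following results.

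**(F1)** The map $b\mapsto\mathcal F_b$ identifies $\sigma$-conjugacy classes in $H(\hat F_x)$ with isomorphism classes of $H$-bundles. This is due to Hartl–Pink [HP] for $\mathrm{GL}_n$, and to Fargues and Anschütz in general [FS, III.2.2]. The bundle is semistable if and only if $b$ is basic, meaning that its Newton point $\nu_b$ is central. This can be tested on the adjoint bundle. A basic class is determined by its Kottwitz invariant $\kappa$.

**(F2)** In families, $\kappa$ is locally constant and the locus of trivial bundles is open [FS, III.2.7 and III.2.4].

**(F3)** Let $H$ be quasi-split and $P=MU$ parabolic. Let $m$ be basic in $M$, with $\nu_m$ positive on all roots of $U$. The stack of $P$-bundles with Levi quotient $\mathcal F_m$ is cohomologically smooth over $\mathrm{Bun}_H$ [FS, V.3.7], so its image is open. Every nonempty open substack of $\mathrm{Bun}_H$ contains a semistable point [FS, proof of IV.1.23].

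**Lemma 8.** *The set of $g\in H(\mathcal R_x)$ with $\mathcal F_g$ trivial is open.*

*Proof.* The group $H(\mathcal R_x)$ is metrizable. A convergent sequence defines a family over the perfectoid space $(\mathbb N\cup\{\infty\})\times\mathrm{Spa}\,C$. Apply (F2). ∎

The induction in the next lemma is close to that of Gleason–Lourenço [GL, Prop. 2.15].

**Lemma 9.** *Let $H/F_x$ be quasi-split, and $P=MU$ a standard parabolic subgroup. Let $\varpi_1,\dots,\varpi_s$ be the sums of the fundamental weights over the Galois orbits of simple roots outside $M$. Let $m\in M(\hat F_x)$ be basic in $M$, with $\langle\varpi_j,\nu_m\rangle\ge0$ for all $j$. After enlarging $C$, there is $u\in U(\mathcal R_x)$ such that the $H$-bundle $\mathcal F_{um}$ is semistable.*

*Proof.* We use induction on $s$, the case $s=0$ being clear. Fix an invariant inner product, and choose $j$ minimizing $\langle\varpi_j,\nu_m\rangle/|\varpi_j|$. Let $M'U'\supset P$ be the corresponding maximal parabolic subgroup.

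The analogous weights for $M\subset M'$ are
$$\varpi_l'=\varpi_l-\frac{(\varpi_l,\varpi_j)}{|\varpi_j|^2}\varpi_j\qquad(l\ne j).$$
By Cauchy–Schwarz and the choice of $j$,
$$\langle\varpi_l',\nu_m\rangle\ge\langle\varpi_l,\nu_m\rangle-\frac{|\varpi_l|}{|\varpi_j|}\langle\varpi_j,\nu_m\rangle\ge0.$$
Induction and (F1) give $u'\in(U\cap M')(\mathcal R_x)$, $g\in M'(\mathcal R_x)$ and a basic $m'\in M'(\hat F_x)$ with $u'm=gm'\sigma(g)^{-1}$. Applying characters of $M'$ shows that $\langle\varpi_j,\nu_{m'}\rangle=\langle\varpi_j,\nu_m\rangle\ge0$.

If this number is zero, then $m'$ is basic in $H$, and we take $u=u'$. Otherwise (F3) gives an $M'U'$-bundle with Levi quotient $\mathcal F_{m'}$ that is semistable as an $H$-bundle. Punctured discs are Stein, so $U'$-torsors on them are trivial. The bundle is therefore $\mathcal F_{u''m'}$ for some $u''\in U'(\mathcal R_x)$. Take $u=gu''g^{-1}u'$. ∎

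## 7. Construction of degenerations

Assume $\delta_\alpha\le h_\alpha$ for some $\alpha$. Let $(x_i')\in X'^I(k)$ be any geometric generic point. We show that the fibre over it is not proper. The $x_i$ are distinct and do not lie above closed points of $X$.

### Step 1. A torus

Let $H$ be the quasi-split inner form of $G$, and write $\tau$ for its Frobenius. Over $\breve F=F_{\overline{\mathbb F}_q}$ we can identify $G$ with $H$ so that $\sigma=\mathrm{Ad}(g_0)\tau$, with $g_0\in G_{\mathrm{ad}}(\breve F)$. Let $\Sigma_0$ be a nonempty finite set of places outside which $H$ has a reductive model and $g_0$ is integral.

Let $P=MU\subset H$ be the standard $F$-parabolic subgroup whose Levi subgroup omits exactly $\Gamma\alpha$. Choose a maximal $F$-torus $T\subset M$ that is elliptic in $M$ at every place of $\Sigma_0$. Such tori exist locally [KP, §10.5]. They exist globally by weak approximation on the rational variety of maximal tori [SGA3, XIV.6.1].

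Identify the root datum of $T$ with that of $G$ using a Borel subgroup of $P_{F^s}$. Let $Q^\vee\subset X_*(T)$ be the coroot lattice. Let $\lambda\in Q^\vee$ be the sum of the coroots of $U$. It is $\Gamma$-invariant and pairs positively with every root of $U$.

Since $H^1(\breve F,T_{\mathrm{sc}})=0$, there is $g_1\in G_{\mathrm{sc}}(\breve F)$ with $t_0:=g_1g_0\in T_{\mathrm{ad}}(\breve F)$. Thus
$$\mathrm{Ad}(g_1)\sigma=\mathrm{Ad}(t_0)\tau.\tag{2}$$

For each place $x$ fix a decomposition group $\Gamma_x$. Write $\kappa_x$ for the local Kottwitz invariant of $T$ or $T_{\mathrm{ad}}$, with values in the $\Gamma_x$-coinvariants of the cocharacter lattice. If a character $\theta$ has field of definition $E$, the places $y\mid x$ of $E$ correspond to the $\Gamma_x$-orbits $O_y\subset\Gamma\theta$. Taking local norms gives
$$s_y(\theta(t))=\sum_{\theta'\in O_y}\langle\theta',\kappa_x(t)\rangle\tag{3}$$
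for every $F_k$-point $t$ of the torus.

For a place $y\mid x$ of $F_\alpha$, let $\omega_y$ be the sum of the corresponding $\Gamma_x$-orbit of fundamental weights. We claim that
$$\langle\omega_y,\kappa_x(t_0)\rangle\equiv\mathrm{inv}_yA_\alpha\pmod{\mathbb Z},\qquad\sum_y\langle\omega_y,\kappa_x(t_0)\rangle=0.\tag{4}$$

The parabolic of type $\alpha$ containing $P$ gives a $\tau$-rational right ideal $W\subset A_\alpha\otimes_F\breve F$ of rank $n=\deg A_\alpha$. Let $\tilde g_1$ be the image of $g_1$ in this algebra; it has reduced norm $1$. By (2),
$$\tilde g_1\sigma(w)=(\mathrm{Ad}(t_0)\tau w)\,\tilde g_1\qquad(w\in W).$$
So $\tilde g_1\sigma$ multiplies a $\tau$-fixed generator of $\det W$ by $(n\omega_\alpha)(t_0)$. Lemma 2 and (3) give the congruence. The sum vanishes because a principal divisor over $\overline{\mathbb F}_q$ has degree zero.

### Step 2. Local slopes

We choose $\xi_x\in Q^\vee$, almost all zero, such that:

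* (i) $\xi_x+\kappa_x(t_0)=0$ in $X_*(T_{\mathrm{ad}})_{\Gamma_x}$ for $x\notin\Sigma_0$;
* (ii) $\langle\omega_y,\xi_x+\kappa_x(t_0)\rangle\ge0$ for all $y\mid x$;
* (iii) $\sum_iw_0\mu_i+\sum_x\xi_x=0$ in $X_*(T)_\Gamma$.

For $x\notin\Sigma_0$, the elements $g_0$ and $g_1$ have trivial Kottwitz invariant in $\pi_1(G_{\mathrm{ad}})_{\Gamma_x}$. So $\kappa_x(t_0)$ comes from $Q^\vee$, and we can arrange (i).

Pairing with the $\omega_\beta$ gives a $\Gamma$-equivariant surjection $Q^\vee\to\mathbb Z^{\Gamma\alpha}$. By (4), we can first choose $\xi_x$ for $x\in\Sigma_0$ so that the numbers in (ii) equal $[\mathrm{inv}_yA_\alpha]$. This also holds outside $\Sigma_0$, where both sides vanish. By (4) again, $\sum_x\langle\Omega_\alpha,\xi_x\rangle=\delta_\alpha$.

By admissibility, there is $\zeta\in Q^\vee$ with $\sum w_0\mu_i+\sum\xi_x+\zeta=0$ in $X_*(T)_\Gamma$. Our hypothesis gives
$$\langle\Omega_\alpha,\zeta\rangle=h_\alpha-\delta_\alpha\ge0.$$
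Adding elements $(\gamma-1)\xi$ to $\zeta$, with $\gamma\in\Gamma$ and $\xi\in Q^\vee$, changes its image in $\mathbb Z^{\Gamma\alpha}$ by an arbitrary vector of sum zero. So we may assume that this image has nonnegative entries. Add $\zeta$ to one $\xi_x$ with $x\in\Sigma_0$. Now (i)–(iii) hold.

### Step 3. A shtuka on an affine curve

Let $\tilde F\supset F'$ be a finite Galois extension of $F$ splitting $T$, with curve $\tilde X$. Choose $k$-points $\tilde x_i$ above $x_i'$. For each place $x$, choose a $k$-point $\tilde x$ above the place of $\tilde F$ used to define $\Gamma_x$. Consider the $X_*(T)$-valued divisor
$$\Delta=\sum_iw_0\mu_i\,[\tilde x_i]+\sum_x\xi_x[\tilde x].$$

By (iii), adding divisors of the form $(\gamma-1)\Delta'$ makes its total degree zero. By Lang's theorem, the image of $\sigma-1$ on $\mathrm{Pic}(\tilde X_k)$ consists of all classes of total degree zero. So the modified divisor is the sum of a principal divisor and a divisor $(\sigma-1)\Delta''$.

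Represent the divisors by ideles and take norms to $T$. The norm kills the terms involving $\gamma-1$. We obtain $t\in T(F_k)$ and an adelic point $g_T$ of $T$ such that $t'=g_T^{-1}t\,\tau(g_T)$ is the norm of an idele with divisor $\Delta$. In particular, $\kappa_x(t)=\xi_x$.

Put
$$b=tg_1\in G(F_k),\qquad m=tt_0\in T_{\mathrm{ad}}(F_k),\qquad\psi=\mathrm{Ad}(b)\sigma=\mathrm{Ad}(m)\tau.$$

Choose a finite set of places $\Sigma\supset\Sigma_0$ so large that outside it $\xi_x=0$, the extension $\tilde F$ is unramified, and $\mathcal G$ is reductive. Enlarge it so that the subgroups, the identification and the elements of Step 1 extend over $X\setminus\Sigma$.

The point $g_T$ defines a generically trivialized torsor $\mathcal E_0$ on $X_k\setminus\Sigma$. By (2), $g_T^{-1}b\,\sigma(g_T)=t'g_1$. So $b\sigma$ is a modification of $\mathcal E_0$ of type $\mu_i$ at $x_i$, and an isomorphism elsewhere.

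At every $x\in\Sigma$, the element $b$ has trivial Kottwitz invariant in $\pi_1(G)_{\Gamma_x}$, since $\xi_x\in Q^\vee$ and $g_1\in G_{\mathrm{sc}}$. The element $m$ is basic in the image of $M$: by ellipticity for $x\in\Sigma_0$, and by (i) otherwise. Its local Newton points $\nu_x$ satisfy
$$\langle\omega_y,\nu_x\rangle\ge0,\qquad\sum_{x\in\Sigma}\langle\Omega_\alpha,\nu_x\rangle=h_\alpha,\tag{5}$$
by (ii), (iii) and (4).

### Step 4. The case $h_\alpha=0$

Here (5) forces all $\nu_x$ to vanish. So $b$ is basic with trivial Kottwitz invariant at each $x\in\Sigma$. Thus $b=g_x\sigma(g_x)^{-1}$ with $g_x\in G(\hat F_x)$. The elements $g_x$ extend $\mathcal E_0$ to a shtuka on $X_k$.

The element $\lambda(z)$ commutes with $b\sigma$. Replacing one $g_x$ by $\lambda(z)^jg_x$, for $j\in\mathbb Z$, gives shtukas with the same $d$. In their adjoint bundles, the degree of the subbundle with generic fibre $\mathrm{Lie}\,U$ is a nonconstant affine function of $j$. So the fibre of $\mathrm{Sht}^d$ is not quasi-compact.

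From now on assume $h_\alpha>0$.

### Step 5. Trivializing the $\sigma$-bundles

Let $x\in\Sigma$. By (5) and Lemma 9, there is $u_x\in U(\mathcal R_x)$ such that the $H_{\mathrm{ad}}$-bundle $\mathcal F_{u_xm}$ is semistable. The $G$-bundle $\mathcal F_{u_xb}$ has the same adjoint bundle, so it is semistable too.

The polynomial family $s\mapsto\lambda(s)u_x\lambda(s)^{-1}b$, for $|s|\le1$, connects it to $\mathcal F_b$. By (F2) its Kottwitz invariant is trivial. By (F1), **$\mathcal F_{u_xb}$ is trivial.**

We now replace the $u_x$ by one global element. Put $\mathcal R=\prod_{x\in\Sigma}\mathcal R_x$. Let $\mathcal U$ be the twist by $g_T$ of the model of $U$ over $X_k\setminus\Sigma$, and put $\mathbf U=\mathcal U(X_C\setminus\Sigma)\subset U(\mathcal R)$.

**Lemma 10.** *The set $\{v^{-1}u\,\psi(v):u\in\mathbf U,\ v\in U(\mathcal R)\}$ is dense in $U(\mathcal R)$.*

*Proof.* Filter $U$ by the values of the roots on $\lambda$, and refine by Galois orbits. This is a central filtration. Its graded pieces are groups $\mathrm{Res}_{E/F}\mathbb G_a$, where $E$ is the field of definition of a root $\theta$ of $T$ in $U$.

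First consider one graded piece, and let $Y$ be the curve of $E$. The global sections of this piece are $J\otimes_kC$, for a fractional ideal $J\subset E_k$ of $\mathcal O(Y_k\setminus\Sigma)$. The operator $\psi$ acts as $c\sigma$, with $c=\theta(m)$.

By ellipticity, the $\Gamma$-invariant rational characters of $T_{\mathrm{ad}}$ are the multiples of $\Omega_\alpha$. So $\sum_{\theta'\in\Gamma\theta}\theta'=r\Omega_\alpha$, and pairing with $\lambda$ shows $r>0$. By (3) and (5),
$$\sum_{y\mid\Sigma}s_y(c)=rh_\alpha>0.\tag{6}$$
Thus the part of $\mathrm{div}(c)$ outside $\Sigma$ has negative degree. Hence
$$\psi^j(J)=H^0(Y_k\setminus\Sigma,\mathcal O(D_j)),$$
where $D_j$ is supported outside $\Sigma$ and its degree on each component tends to infinity.

By Riemann–Roch, $\bigcup_j\psi^j(J)$ is dense in $E\otimes_F\prod_{x\in\Sigma}\hat F_x$. Its $C$-span is therefore dense in $E\otimes_F\mathcal R$. For $a\in C$ and $f\in J$,
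$$a\,\psi^j(f)=\psi^j(a^{q^{-j}}f)\equiv a^{q^{-j}}f\pmod{(\psi-1)(E\otimes_F\mathcal R)}.$$
So $J\otimes_kC+(\psi-1)(E\otimes_F\mathcal R)$ is dense. This is the assertion for one graded piece.

Now use induction on the length of the filtration. Let $Z\subset U$ be its last step, and $\mathcal S$ the closure of the set in the lemma. Since $Z$ is central, the case just proved shows that $\mathcal S$ is stable under $Z(\mathcal R)$.

Global sections and $\mathcal R$-points of $U/Z$ lift to $U$, because the relevant schemes are affine. So $\mathcal S$ has dense image in $(U/Z)(\mathcal R)$ by induction. A scheme-theoretic section of $U\to U/Z$ gives a homeomorphism $U(\mathcal R)\cong Z(\mathcal R)\times(U/Z)(\mathcal R)$. Hence $\mathcal S=U(\mathcal R)$. ∎

We have $v^{-1}u\,\psi(v)\,b=v^{-1}(ub)\sigma(v)$. Lemmas 8 and 10 therefore give $u\in\mathbf U$ and $g_x\in G(\mathcal R_x)$ such that
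$$g_x^{-1}(ub)\,\sigma(g_x)=1\qquad(x\in\Sigma).\tag{7}$$

### Step 6. Filling in the discs

The element $u$ is an automorphism of $\mathcal E_0$ over $X_C\setminus\Sigma$. So $ub\sigma$ still has type $\mu_i$ at $x_i$ and is an isomorphism elsewhere.

Use the $g_x$ to glue $\mathcal E_0^{\mathrm{an}}$ to the trivial $\mathcal G$-torsors on the discs $\mathbb D_w$ above $\Sigma$. By (7), Frobenius extends as an isomorphism over these discs.

The result is algebraic. Indeed, $\mathcal G$-torsors are exact tensor functors on representations of $\mathcal G$ [Br]. Rigid GAGA applies to each associated vector bundle, and to its Frobenius, which has poles of finite order at the legs. We obtain a point $\mathcal E\in\mathrm{Sht}(C)$ above $(x_i')$.

### Step 7. The shtuka does not extend

Suppose that $\mathcal E$ extends over $\mathcal O_C$, possibly after enlarging $C$. Let $\mathcal V=\bigwedge^{\dim U}\mathrm{ad}(\mathcal E)$ be the resulting bundle on $X_{\mathcal O_C}$. Let $\mathbb L$ be the completion of $F_C$ for the Gauss norm. The integral model gives a norm on $\mathcal V\otimes\mathbb L$ with $\|\varphi v\|=\|v\|^q$.

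The Gauss point lies outside the discs, so Frobenius acts there as $\mathrm{Ad}(um)\tau$. An $F$-rational generator $v$ of $\det\mathrm{Lie}\,U$ therefore satisfies
$$\varphi v=cv,\qquad c=\det(\mathrm{Ad}(m)\mid\mathrm{Lie}\,U)\in F_k^\times.$$
Since $|c|=1$, we get $\|v\|=1$. So $v$ reduces to a nonzero rational section $\bar v$ on the special fibre, with $\varphi\bar v=c\bar v$.

The legs are constant and avoid $\Sigma$. By Lemma 1(1), $s_x(c)=0$ for every $x\in\Sigma$. But summing (6) over the orbits of roots gives $\sum_{x\in\Sigma}s_x(c)>0$, a contradiction.

Thus the valuative criterion fails. Together with Step 4, this proves **(b)$\Rightarrow$(c)** and the last assertion of the Theorem. ∎
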